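# The Determinization Exponent of Random Finite and Büchi Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth exponent of the smallest deterministic automaton equivalent to a random automaton in the Tabakov–Vardi model. For $n$ states, $k$ letters and transition density $r\ne1$, let $\mu<1$ solve $\mu\exp(-\mu)=r\exp(-r)$, and put $\alpha=\log k/\log(1/\mu)$. If $\alpha$ is not an integer, then with high probability the size is either $n^{o(1)}$ or $n^{\lfloor\alpha\rfloor+o(1)}$. For $\alpha>1$, both cases have positive limiting probability.

The result holds for minimal DFAs and, with the same exponent, for the translation of Büchi automata into deterministic parity automata. The upper bound prunes the subset construction with a lookahead of $o(\log n)$ letters. It also shows that inclusion in a random Büchi automaton can be decided in polynomial time with high probability.

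## 1 Introduction

Nondeterministic automata describe languages compactly, but many algorithms need deterministic ones. In the worst case, determinization costs $2^n$ states on finite words and $2^{\Theta(n\log n)}$ states for Büchi automata [10, 13]. These bounds say little about typical inputs. Methods for minimization, complementation and inclusion are therefore often compared on random automata from the model of Tabakov and Vardi [14, 15]; see, e.g., [2, 6, 16]. In this model, each letter labels about $rn$ uniformly chosen transitions.

A basic question about the model is how large the minimal deterministic automaton is. Experiments by Leslie [9] showed that the size of the subset construction depends sharply on the density. Tabakov and Vardi [14] measured the minimal DFA over two letters and found a peak near $r=1.25$, where the growth appeared to be superpolynomial. The published rigorous results that we know of concern other distributions: dense automata [4], reversals of random DFAs [5], and random DFAs with one added transition [3].

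Our contributions are the following.

1. We determine the limit law of the exponent of the minimal DFA for all densities $r\neq 1$ outside a sequence of thresholds (Theorem 2.1). This covers every rational $r>1$. The exponent is an integer, and it does not depend on the density of accepting states. At the thresholds themselves we only bracket it.
2. We prove the same law for Büchi automata and deterministic parity automata.
3. We give an algorithm for inclusion in a Büchi automaton that is always correct and, for every $r\ne1$, runs in polynomial time with high probability (Corollary 5.2).

For two letters the first exponents are as follows, with rounded thresholds.

| density $r$ | above 1.756 | 1.364 to 1.756 | 1.239 to 1.364 | 1.178 to 1.239 |
|---|---|---|---|---|
| exponent | 0 | 1 | 2 | 3 |

In particular, the growth at $r=1.25$ is $n^{2+o(1)}$.

The intuition is that a run matters only while it neither dies nor branches so much that every continuation is accepted. Keeping one run in this condition costs a factor $\mu$ per step, while the choice of the next letter gains a factor $k$. So the input can steer $j$ such runs at once when $k\mu^j>1$, and a deterministic automaton must then remember $j$ states. The same factor $\mu$ governs thin neighbourhoods in work on the diameter of sparse random graphs [12]. The gap between small and large neighbourhoods, which we also use, goes back to Karp [8].

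## 2 Preliminaries

An automaton $\mathcal A=(\Sigma,Q,\iota,F,\delta)$ has one initial state $\iota$. It accepts a finite word if some run ends in $F$, and an infinite word if some run visits $F$ infinitely often. Let $\det_*(\mathcal A)$ be the number of states of the minimal DFA for its finite words. Let $\det_\omega(\mathcal A)$ be the least number of states of a deterministic parity automaton for its infinite words. Each is at least the number of distinct residuals of the respective language.

We write $X\cdot u$ for the set of states reached from $X$ by $u$. Positions in words start at $0$, and $u[i,j)$ is the factor at positions $i,\dots,j-1$. *Time $i$* means that $i$ letters have been read.

**Random automata.** Fix $k=|\Sigma|\ge2$, $r>0$ and $0<f\le 1$, and let $|Q|=n$. For each letter, independently, choose a uniform set of $T=\lceil rn\rceil$ transitions. The state $\iota$ and a set $F$ with $|F|\ge fn$ are chosen independently of the transitions, and we regard them as fixed. "W.h.p." means with probability tending to $1$ as $n\to\infty$. The letters $c,C$ denote positive constants.

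**Branching processes.** Let $q$ be the extinction probability of the Galton–Watson process with Poisson($r$) offspring, and put $\mu=rq$. Then $\mu$ is the solution of $\mu\exp(-\mu)=r\exp(-r)$ in $(0,1]$, and $\mu<1$ unless $r=1$. We use the standard fact that a process with bounded offspring of mean $\lambda>1$ survives with positive probability, and then grows like $\lambda^i$ almost surely [1].

Let $\mathcal T$ be the random tree in which every vertex has, for each letter, an independent Poisson($r$) number of children. Let $Z_w$ be the number of vertices reached from the root by $w$, and put
$$\theta=\Pr[\,Z_w=1\text{ for infinitely many words }w\,].$$

**Theorem 2.1.** *Let $r\ne1$, and suppose that $\alpha=\log k/\log(1/\mu)$ is not an integer. Then both $\log\det_*(\mathcal A)/\log n$ and $\log\det_\omega(\mathcal A)/\log n$ converge in distribution to the variable that equals $\lfloor\alpha\rfloor$ with probability $\theta$ and $0$ otherwise. If $\alpha>1$, then $0<\theta<1$.*

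The hypothesis holds for every rational $r>1$. Otherwise $\mu$ would be algebraic, and $\exp(r-\mu)=r/\mu$ would contradict Lindemann's theorem.

**Revealing transitions.** A *row* is a set $p\cdot\sigma$ for a state $p$ and a letter $\sigma$. In the *binomial model*, each transition is present independently with probability $r/n$. In both models a given row has more than $\log n$ elements with probability $n^{-\omega(1)}$, so w.h.p. no row does.

**Lemma 2.2.** *Prescribe the contents of $a\le n^{1/3}$ rows, with $e\le n^{1/3}$ elements in total. In either model, this event has probability $(1+O(n^{-1/3}))\,(r/n)^e\exp(-ra)$.*

*Proof.* Letters are independent, so consider one letter. The binomial probability is $(r/n)^e(1-r/n)^{an-e}$. The other probability is
$$\binom{n^2-an}{T-e}\Big/\binom{n^2}{T}=\prod_{i<e}\frac{T-i}{n^2-T+e-i}\ \prod_{i<T-e}\Big(1-\frac{an}{n^2-i}\Big).$$
Both have the stated form, with relative error $O((a+e)^2/n)$. ∎

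Each event in our union bounds and moment computations is decided by adaptively revealing $n^{o(1)}$ rows, provided that none of these has more than $\log n$ elements. Under this proviso, Lemma 2.2 shows that its probabilities in the two models agree up to a factor $1+o(1)$. We therefore compute in the binomial model and transfer the estimates term by term. Likewise, the states within distance $O(\log\log n)$ of a given state w.h.p. form a tree, which can be coupled with $\mathcal T$.

Put $m=\lceil\log^3n\rceil$. For $r>1$, let $L$ be least with $((1+r)/2)^L\ge m$, so that $L=O(\log\log n)$.

**Lemma 2.3.** *Let $p\in U\subseteq Q$ with $|U|\le\sqrt n$. Suppose that nothing has been revealed about the transitions from $\{p\}\cup(Q\setminus U)$ into $Q\setminus U$.*

*(a) Let $r>1$ and $|y|\le3L$. With probability at least $1-q-o(1)$, the set $p\cdot y$ is nonempty, and it has at least $m$ states if $|y|=L$.*

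*(b) Let $kr>1$. With probability at least $c$, the state $p$ reaches at least $m$ states.*

*Each conclusion is witnessed by a search that reveals only rows of $p$ and of $(\log n)^{O(1)}$ states outside $U$.*

*Proof.* For (a), follow $y$ from $p$. Keep only successors that lie outside $U$ and have not been used, and keep at most $m$ in each generation. Fix $\eta>0$. Until the cap is reached, the offspring distribution dominates a fixed bounded distribution with mean above $(1+r)/2$ and extinction probability below $q+\eta$. So the cap is reached by generation $L$ with probability at least $1-q-\eta-o(1)$. By a Chernoff bound, a generation of size $m$ is followed by another one with probability $1-\exp(-\Omega(m))$.

For (b), use all letters, so that the mean is $kr-o(1)$, and stop after finding $m$ states. ∎

By adding the used states to $U$, we can run polylogarithmically many searches in succession. The bounds then hold for each search conditionally on the earlier ones.

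## 3 A Lookahead Test for Universality

In Sections 3–5 we assume $r\ne1$.

**Definition.** For $r>1$, a state $p$ *explodes* on $y\in\Sigma^L$ if $|p\cdot y|\ge m$. For $r<1$, we put $L=1$ and say that no state explodes. A finite word $u$ is *tame* if there is no $i\le|u|-L$ such that a state of $\iota\cdot u[0,i)$ explodes on $u[i,i+L)$.

**Lemma 3.1.** *W.h.p., every proper extension of a word that is not tame is accepted, whether the extension is finite or infinite.*

*Proof.* Let $r>1$. We show that w.h.p. the following hold whenever $|v|=2L+1$ and $p$ explodes on $v[0,L)$.

1. For some $1\le i\le L+1$, an accepting state of $p\cdot v[0,i)$ explodes on $v[i,i+L)$.
2. The set $p\cdot v[0,t)$ meets $F$ for every $L<t\le2L+1$.

Fix $p$ and $v$, and reveal the sets $p\cdot v[0,i)$ in order. If $p$ explodes, some step $i\le L$ produces at least $(m-1)/L\ge\log^2n$ states not met before. Stop at the first such step and choose $\lceil\log^2 n\rceil$ of these states. Their rows are unrevealed.

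Consider the chosen states in turn. By Lemma 2.3(a), each has, with conditional probability at least $c$, an unused accepting successor that explodes on the next $L$ letters. So (1) fails with probability at most $(1-c)^{\log^2n}$. For a fixed $t$, each has with conditional probability at least $c$ a descendant at time $t-1$ with an accepting successor. So the same bound applies to each instance of (2). Now take a union bound over $p$, $v$ and $t$.

Suppose that an explosion starts at time $t_0$ in an infinite word. Iterating (1) gives a run that is in accepting, exploding states at times $t_1<t_2<\cdots$, with $t_{i+1}-t_i\le L+1$ for all $i\ge0$. Thus the infinite word is accepted. By (2), so are all its prefixes longer than $t_0+L$. ∎

Runs on tame words are expensive. Fix $\nu$ with $\mu<\nu<1$. A *pattern* is a set of at most $\log^2n$ potential transitions, each with an attached word of length $L$. It *occurs* if all its transitions are present and no source explodes on a word attached to one of its transitions.

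**Lemma 3.2.** *A pattern with $e$ transitions and at least $e-j$ distinct sources occurs with probability at most $C^j(\nu/n)^e$.*

*Proof.* The transitions are present with probability $(r/n)^e$, which suffices for $r<1$. For $r>1$, condition on their presence, and let $U$ be the set of their endpoints. Run the search of Lemma 2.3(a) once from each source, along a word attached there. Each search fails with conditional probability at most $q+o(1)\le\nu/r$. ∎

If $u$ is tame, any transition taken by a run from $\iota$ at a time $i\le|u|-L$ can be given the word $u[i,i+L)$, and patterns formed in this way occur. When we count such patterns in expectation, each transition contributes a factor $\nu/n$ and each freely chosen state a factor $n$.

## 4 Pruning with Lookahead

Let $D\ge0$ be an integer with $k\mu^{D+1}<1$, and choose $\nu$ so that also $k\nu^{D+1}<1$. Choose $\ell=\Theta(\log n)$ with $(k\nu^{D+1})^\ell\le n^{-D-2}$. Then $\nu^\ell\le1/n$. Put
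$$s=\lceil\log^{1/2}n\rceil,\qquad h=\lceil\log^{3/4}n\rceil,\qquad K=\lceil\log^{4/5}n\rceil .$$

We discard the states that cannot read the next $h$ letters. On periodic input, many runs may follow each other along a single path, so we bound the number of remaining states only at selected times.

**Definition.** For a word $u$ and a time $t\le|u|-h-L$, let
$$W_t=\{p\in\iota\cdot u[0,t)\ :\ p\cdot u[t,t+h)\ne\emptyset\}.$$
The time $t$ is an *aperiodic cut* if $u[t,t+2s)$ has no period at most $s$. It is a *periodic cut* if $t\ge\ell$ and $u[t-\ell,t+h+L)$ has a period at most $s$.

**Lemma 4.1.** *If none of the times $t,\dots,t'$ is a cut, then $u[t,t'+2s)$ has a period at most $s$, and $t'-t<\ell+h+L$.*

*Proof.* Each factor $u[i,i+2s)$ with $t\le i\le t'$ has least period at most $s$. A word of length at least $a+a'-1$ with periods $a$ and $a'$ has period $\gcd(a,a')$ [7]. Consecutive factors overlap in $2s-1$ letters, so their least periods agree. This gives the first claim. If the second failed, $t+\ell$ would be a periodic cut. ∎

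**Lemma 4.2.** *W.h.p., $|W_t|\le K$ for every cut $t$ of every tame word.*

*Proof.* For each $p\in W_t$, fix a run from $\iota$ that is in $p$ at time $t$ and continues to time $t+h$. Its part from time $\max(0,t-\ell)$ onwards is the *track* of $p$. A *loop* is a segment of a track that forms a simple cycle. Let the graph $H$ consist initially of $\iota$ and a maximal family of state-disjoint loops.

Suppose that some track takes a transition outside $H$ at a time in $[t,t+2s)$. Extend this transition along the track in both directions, until a state of $H$ or an end of the track is met. Call the resulting segment an *ear*, and add it to $H$. Repeat for as long as possible. Each ear has three properties, relative to the graph $H$ before its addition.

- Its states outside $H$ are distinct, by maximality of the family of loops.
- If it starts outside $H$, it has $\ell$ transitions before time $t$, since $\iota\in H$.
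- If it ends outside $H$, it has at least $h-2s\ge h/2$ transitions after time $t$.

*Bounding $H$.* Fix the window $u[\max(0,t-\ell),t+h+L)$, and apply Lemma 3.2. Loops of length $e$ with a given starting time contribute at most $n^e(\nu/n)^e=\nu^e$. With $P$ possible starting times, the families of disjoint loops of total length at least $E$ therefore contribute at most
$$\nu^{E/2}\exp\Big(P\sum_{e\ge1}\nu^{e/2}\Big).$$

An ear with $e$ transitions and $a\in\{0,1,2\}$ ends outside $H$ has $e-1+a$ new states, and it repeats at most one source. Given its times and its ends in $H$, it contributes at most $C\nu^en^{a-1}$. By the properties above and $\nu^\ell\le1/n$, this is at most $C\nu^{h/2}$. While $H$ has polylogarithmic size, summing over the times and ends gives at most $\nu^{h/3}$ per ear.

In general, we take $P=\ell+h$, and there are $\exp(O(P))$ windows. For a periodic cut, a loop's labels and attached words depend only on its starting time modulo the period. We may then take $P=s$, and again there are $\exp(O(P))$ windows. In both cases, the expected number of configurations with loop length at least $E$ and with $\beta$ ears is at most
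$$\exp(O(P))\,\nu^{E/2}\,\nu^{\beta h/3}.$$
Apply this to a subfamily of loops whose length first exceeds $CP$, and then to the first $\lfloor CP/h\rfloor+1$ ears, for a large constant $C$. These patterns have fewer than $\log^2n$ transitions. We conclude that w.h.p., for all tame words and cuts, the loops have total length $O(P)$ and there are $\beta\le CP/h$ ears.

*Periodic cuts.* Since $s=o(h)$, there are no ears. Thus $W_t$ lies on the loops, and $|W_t|=O(s)$.

*Aperiodic cuts.* Here $\beta=O(\log^{1/4}n)$, and $H$ has $O(\log^{5/4}n)$ states. Every state of $W_t$ starts a path in $H$ labelled $x=u[t,t+2s)$.

Call the ends of ears *junctions*. There are at most $2\beta$ junctions, with total in-degree at most $3\beta$. All other states have in-degree and out-degree at most one in $H$. So at most $2\beta+6\beta s$ states reach a junction within $2s$ steps.

Consider the other states of $W_t$. If one of them lay $i$ steps after another, or after itself, with $1\le i\le s$, then $x$ would have period $i$. Hence the first $s$ states on their paths form disjoint sets of size $s$. Altogether,
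$$|W_t|\le2\beta+6\beta s+O(\log^{5/4}n)/s=O(\log^{3/4}n)\le K.\qquad∎$$

**Lemma 4.3.** *W.h.p., at most $n^{D+o(1)}$ sets of size at most $K$ occur as $W_t$ for a tame word.*

*Proof.* Let $X=W_t$ with $t>0$, and fix a run from $\iota$ to each state of $X$. Mark $\iota$ and the states of $X$ as seen. Follow the runs backwards in rounds. In a round, each active run in turn takes one step back. If it arrives at a seen state, it stops; otherwise its new state becomes seen. Finish when at most $D$ runs are active between two rounds. All runs stop by time $0$.

If more than $D$ runs are active after $\ell$ rounds, a pattern of $D+1$ disjoint simple paths of length $\ell$ with a common label occurs. The expected number of these is at most
$$k^{\ell+L}n^{D+1}\nu^{(D+1)\ell}\le k^L/n=o(1).$$
So w.h.p. the procedure always finishes after some number $g\le\ell$ of rounds.

Let $e$ be the number of transitions followed, and let $a\le D$ be the number of runs still active. The transitions have distinct targets, and at most $K$ of their sources are repetitions. Moreover, $e\ge(D+1)g$.

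Each stopped run ends at an earlier seen state, so $|X|+e-(|X|-a)=e+a$ states are chosen freely. There are $(\log n)^{O(K)}$ choices for $|X|$, for $g$, for the lengths of the runs, and for where they stop. The labels and attached words are given by $u[t-g,t+L)$. For each of these choices, Lemma 3.2 bounds the expected number of outcomes by
$$C^Kk^{g+L}n^a\nu^e\le C^Kk^Ln^D(k\nu^{D+1})^g.$$
The total is $n^{D+o(1)}$. An outcome determines $X$, so Markov's inequality completes the proof. ∎

## 5 Determinization

**Theorem 5.1.** *If $k\mu^{D+1}<1$, then w.h.p. $\det_*(\mathcal A)$ and $\det_\omega(\mathcal A)$ are at most $n^{D+o(1)}$.*

*Proof.* Assume the conclusions of Lemmas 3.1, 4.2 and 4.3. By convention, count time $0$ as a cut, with $W_0=\{\iota\}$. After reading a tame word $u$, let $t$ be its last cut. Our deterministic automaton stores:

1. the set $W_t$;
2. the suffix $u[t,|u|)$;
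3. for each $i\le s$, the length of the longest suffix of $u$ with period $i$, capped at $\ell+h+L$.

The first component has $n^{D+o(1)}$ values. By Lemma 4.1, the second consists of at most one letter, then a word of length $O(\ell)$ with a period at most $s$, and then at most $h+L$ letters. So it has $n^{o(1)}$ values, as does the third.

The stored data can be updated letter by letter. We have $\iota\cdot u[0,i)=W_t\cdot u[t,i)$ for all $i\ge t+h$, and for all $i$ if $t=0$. Thus the automaton can tell whether $u$ is accepted, and whether the next letter destroys tameness. The last two components tell whether the next letter makes a new time $t'$ a cut. In that case, $W_{t'}$ consists of the states of $W_t\cdot u[t,t')$ that can read the following $h$ letters.

For finite words, Lemma 3.1 shows that two more states handle the words that are not tame.

For infinite words, move to an accepting sink when tameness fails. Suppose instead that all prefixes are tame. By Lemma 4.1 there are infinitely many cuts, and every infinite run passes through $W_t$ at each cut $t$. For consecutive cuts $t<t'$, form the bipartite graph that joins $p\in W_t$ to $p'\in W_{t'}$ if some path from $p$ to $p'$ is labelled $u[t,t')$. Mark the edge if some such path visits $F$. The word is accepted exactly when this sequence of graphs has an infinite path from $\iota$ with infinitely many marked edges.

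Number each $W_t$ by $1,\dots,|W_t|$ in a fixed order. A Büchi automaton with $2K$ states, whose letters are such graphs, checks the last condition. Over any alphabet, a Büchi automaton with $N$ states has an equivalent deterministic parity automaton with $N^{O(N)}$ states [11]. Run this automaton alongside the stored data, advancing it once per cut. The extra factor is $K^{O(K)}=n^{o(1)}$. ∎

**Corollary 5.2.** *For fixed $k$, $f$ and $r\ne1$, there is an algorithm that decides whether the language of an arbitrary Büchi automaton $\mathcal B$ is included in that of $\mathcal A$. It is always correct, and w.h.p. over $\mathcal A$ it runs in polynomial time for all $\mathcal B$.*

*Proof.* Check properties (1) and (2) from the proof of Lemma 3.1 by enumeration. Then build the reachable part of the parity automaton above. If the check fails, or some $W_t$ has more than $K$ states, use a general inclusion algorithm. Otherwise the construction is correct, and we complement it and test its product with $\mathcal B$ for emptiness. ∎

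## 6 The Lower Bound

Let $j\ge1$ be an integer with $k\mu^j>1$. Since $r\ge\mu$, we have $kr>1$. We construct almost $n^j$ reachable sets of $j$ states with different languages. The following lemma lets us tell languages apart by a local search.

**Lemma 6.1.** *W.h.p., every state that reaches at least $m$ states starts a run that visits $F$ infinitely often.*

*Proof.* Search from a state $p$, processing one state at a time by revealing its $k$ rows. The numbers of new states found dominate independent binomial variables of mean $kr-o(1)>1$. Thus, except with probability $\exp(-\Omega(m))$, the search either ends before it has processed $m$ states, or has $\Omega(m)$ unprocessed states at that moment.

By Lemma 2.3(b), each unprocessed state in turn has, with conditional probability at least $c$, an unused accepting successor that reaches $m$ states. By a union bound, w.h.p. every state that reaches $m$ states has a nonempty path to an accepting state that does so too. Iterate. ∎

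Let $Z_i$ be the Poisson($r$) process, and put $q_i=\Pr[Z_i=0]$. Differentiating its generating function at $0$ gives $\Pr[Z_b=1]=\prod_{i=1}^b rq_i$, where $rq_i\to\mu$. Hence there are constants $b,B$ such that
$$\pi=\Pr[\,Z_b=1\text{ and }Z_i\le B\text{ for all }i\le b\,]\quad\text{satisfies}\quad\lambda:=k^b\pi^j>1.$$
In particular, $k^b\pi>1$. So the words $w$ with $Z_w=1$ after every block of $b$ letters form a supercritical Galton–Watson process in $\mathcal T$. We call it the *singleton process*.

**Explorations.** Fix $0<\varepsilon<1$ and a letter $\sigma$, and choose $g$ with $\lambda^g=\Theta(n^{j-\varepsilon/2})$. Condition on the contents of boundedly many rows of bounded size. Let $p_1,\dots,p_M$ be distinct *start states*, none of whose rows is among these, where $M$ is a constant. For a start state $p$ and a word $w$ of $g$ blocks, explore in three stages, with $R=\Theta(\log\log n)$ chosen below.

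1. Reveal the runs from $p$ on $\sigma w$. Require that $p\cdot\sigma$ consists of $j$ states, called *tokens*. Require that each token has at most $B$ descendants at every time, and exactly one after every block. Put $Y_w=p\cdot\sigma w$.
2. Reveal all rows at distance less than $R$ from $Y_w$. For each token, require at least $\log^2n$ words $z\in\Sigma^R$ such that $Y_w\cdot z$ is a single state descending from that token. These states are its *probes*.
3. From each state at distance $R$, search until $m$ states are found or the search ends. The *signature* of $w$ is the set of $z\in\Sigma^R$ such that some state of $Y_w\cdot z$ reaches at least $m$ states.

Call $w$ *good* for $p$ if the requirements are met, all rows inspected have at most $\log n$ elements, and every transition inspected leads to a new state. Here "new" excludes the start states, the states in the conditioning, and the states met earlier in this exploration. A good exploration is thus a tree with $n^{o(1)}$ states.

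Stage 1 succeeds with probability $\Theta(\pi^{jg})$. For stage 2, take distinct words $z_1,\dots,z_j$ of length $j$. With constant probability, the first $j$ levels below the $i$-th state of $Y_w$ consist of one path labelled $z_i$, for every $i$. With constant probability, the singleton processes at the ends of these paths all have $\log^2n$ members after $C\log\log n$ generations. This fixes $R$. The remaining conditions hold with conditional probability $1-o(1)$. Hence the number $X_i$ of good words for $p_i$ has expectation
$$x=\Theta(\lambda^g),$$
which by symmetry is the same for all $i$.

**Overlaps.** Condition on an outcome $S$ of stages 1 and 2 for $(p,w)$ that satisfies all conditions so far. Now explore another pair $(p',w')$. An *entry* is a newly revealed transition that leads to a state of $S$.

**Lemma 6.2.** *For each start state $p'$, the conditional expected number of good words $w'$ with $(p',w')\neq(p,w)$ is $O(\lambda^g)$. For fixed $e\ge1$, the expected number of those that make at least $e$ entries is at most $\lambda^gn^{-e+o(1)}$.*

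*Proof.* If $p'=p$, let $i$ be the first block in which $w'$ differs from $w$. Otherwise put $i=0$. Stage 1 reveals only one row per state, so the rows used at the first differing letter are unrevealed. From then on, rows revealed by $S$ can be used only after an entry.

After an entry into the stage-1 part of $S$, such rows are used only while $w'$ repeats the letters that $w$ has from that point, and for at most $R$ further steps. After an entry into the stage-2 part, they are used for at most $R$ steps; we give this repetition length $0$.

Suppose that stage 1 makes $e'$ entries. Fix the time, the target and the length of the repetition for each. There are $n^{o(1)}$ choices per entry. Each entry determines an interval, consisting of its own step, the repetition, and $R$ further steps. Call a block *clean* if it comes after block $i$ and meets no such interval. Let $g'\le g-i$ be the number of clean blocks.

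The letters before block $i$ and inside the repetitions are determined. Thus at most
$$k^{\,bg'+b+e'(R+1+2b)}$$
words $w'$ fit the data. In a clean block, a good exploration inspects only unrevealed rows, so it passes the block with conditional probability at most $(1+O(n^{-1/3}))\pi^j$. Each prescribed entry lies outside the clean blocks and costs a factor $O(1/n)$, since at most $jB$ states are occupied at a time. Summing over the data, the contribution of $i$ and $e'$ is at most
$$C\lambda^{g-i}\big(n^{-1+o(1)}\big)^{e'}.$$

Stages 2 and 3 inspect $n^{o(1)}$ rows. So they make at least $e''$ further entries with conditional probability at most $(n^{-1+o(1)})^{e''}$. Sum over $i$, $e'$ and $e''$. ∎

**Theorem 6.3.** *With probability at least $1-C/M-o(1)$, where $C$ does not depend on $M$, some start state has at least $n^{j-\varepsilon}$ distinct residuals, both on finite and on infinite words.*

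*Proof.* *Many good words.* By Lemma 6.2, $\mathbb E X_i^2=O(x^2)$. Now consider two different start states. Pairs of good explorations with disjoint state sets contribute at most $x^2$ to $\mathbb E X_iX_{i'}$, since different rows are independent.

For the other pairs, perform stages 1 and 2 of the first exploration, then the whole second exploration, and then stage 3 of the first. Either the second exploration makes an entry, or this final stage meets it through a newly revealed transition. The latter has conditional probability at most $n^{-1+o(1)}$. By Lemma 6.2, these pairs contribute $o(x^2)$. Chebyshev's inequality for $\sum_iX_i$ now shows that some $X_i$ is at least $x/2$ with probability at least $1-C/M-o(1)$.

*Few equal signatures.* Fix one start state, and count ordered pairs $(w,w')$ of good words with equal signatures. The pairs with $w=w'$ contribute $x$ in expectation. By Lemma 6.2, the pairs in which $w'$ makes at least $j$ entries contribute $x^2n^{-j+o(1)}=o(x)$.

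Suppose that $w'\ne w$ makes fewer than $j$ entries. The tokens of $w$ have disjoint subtrees in $S$, and a good exploration never returns to the part that it shares with $S$ before the first differing letter. So some token has no probe that is met by $w'$. The rows of its probes are unrevealed, while the signature of $w'$ is already known.

Examine these probes in turn. With conditional probability at least $c$, a probe has no transitions. By Lemma 2.3(b), it also reaches $m$ states with conditional probability at least $c$. One of these two outcomes contradicts the signature of $w'$. Hence the signatures agree with probability at most $(1-c)^{\log^2n}$, and these pairs contribute $o(1)$.

By Markov's inequality, w.h.p. each start state has at most $x\log n$ pairs with equal signatures. If also $X_i\ge x/2$, the Cauchy–Schwarz inequality gives at least $x/(4\log n)\ge n^{j-\varepsilon}$ distinct signatures.

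*Signatures separate languages.* Let $w$ be good. If $z$ is in its signature, then by Lemma 6.1 the set $Y_w\cdot z$ accepts an infinite word and infinitely many finite words. Otherwise the states reachable from $Y_w\cdot z$ form a finite forest, so this set accepts no infinite word and only finitely many finite words. Thus either language of $Y_w$ determines the signature. ∎

## 7 The Limit Law

*Proof of Theorem 2.1.* Put $d=\lfloor\alpha\rfloor$, so that $k\mu^{d+1}<1<k\mu^d$. By Theorem 5.1, both sizes are w.h.p. at most $n^{d+o(1)}$. This settles the case $d=0$.

Let $d\ge1$. Then $\theta>0$ because the singleton process is supercritical, and $\theta<1$ because the root of $\mathcal T$ may have no children. Let $\mathcal E$ be the event that defines $\theta$.

Fix integers $z_0,M\ge1$. If $1\le Z_w\le z_0$, then with conditional probability bounded away from $0$, at least $M$ words $v$ of length $M$ have $Z_{wv}=1$. We apply the conditional Borel–Cantelli lemma. If infinitely many words have $1\le Z_w\le z_0$, then almost surely infinitely many levels contain $M$ words with $Z_w=1$. In particular, outside $\mathcal E$ there are almost surely only finitely many words with $1\le Z_w\le z_0$.

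*On $\mathcal E$.* Given $M$ and $\eta>0$, with probability at least $\theta-\eta$ a level with $M$ such words appears within a bounded portion of $\mathcal T$. Reveal the automaton from $\iota$ up to the first such level. This gives $M$ states with unrevealed rows, each of which is the only state reached by some word. Their residuals are residuals of $\mathcal A$. Apply Theorem 6.3 with $j=d$, and let $M\to\infty$ and $\eta\to0$. For every $\varepsilon>0$, both sizes are then at least $n^{d-\varepsilon}$ with probability at least $\theta-o(1)$.

*Outside $\mathcal E$.* Choose a real $\gamma$ with $kr^\gamma<1/2$. It is positive if $r<1$ and negative if $r>1$. For a Poisson variable $Z'$ of mean $rz$, we have $\mathbb E[(Z')^\gamma;Z'\ge1]/z^\gamma\to r^\gamma$ as $z\to\infty$. So we can choose $z_0$ such that
$$\Phi_t=\sum_{|w|=t,\ Z_w\ge1}Z_w^\gamma$$
at least halves in conditional expectation from level $t$ to level $t+1$, whenever level $t$ has no word with $1\le Z_w\le z_0$.

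With probability at least $1-\theta-\eta$, there is no such word beyond some fixed level. By Markov's inequality, for $t=\lceil C\log\log n\rceil$ we get $\Phi_t<\min(1,m^\gamma)$ with probability at least $1-\theta-\eta-o(1)$.

If $r<1$, this means that no word of length $t$ has a run. If $r>1$, it means that each word of length $t$ reaches either no state or more than $m$ states, and the rows of these states are unrevealed. By Lemma 2.3(a) and a union bound, w.h.p. each such nonempty set contains, for every $y\in\Sigma^L$, a state that explodes on $y$.

Thus every word of length $t+L$ has no run or is not tame. By Lemma 3.1, both sizes are then $O(k^{t+L})=n^{o(1)}$. Letting $\eta\to0$, this has probability at least $1-\theta-o(1)$. The two probabilities add up to $1-o(1)$, which proves the theorem. ∎

## 8 Conclusion and Future Work

Away from the threshold densities, the determinization exponent of a random automaton is the number of runs that the input can keep alive without an explosion. Büchi acceptance does not change this exponent.

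Some cases remain open. When $\alpha\ge2$ is an integer, our proofs place the nonzero exponent between $\alpha-1$ and $\alpha$ but do not determine it. When $\alpha=1$, they give only the upper bound $1$. The true order of the factor $n^{o(1)}$ is also unknown, and it may well dominate at the sizes used in experiments.
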